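\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{frontmatter}

\title{On Parikh Sets and the Words They Determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Parikh set of a word records which letter counts occur among its factors, but not where or how often. It is the information held by an index for jumbled pattern matching. Over two letters, equality of Parikh sets is characterized by prefix normal forms. We show that larger alphabets behave very differently.

For every fixed alphabet size $\sigma\ge3$, almost every word of length $n$ is determined by its Parikh set up to reversal, and can be recovered from it in $O(n^2\log n)$ time. Hence there are $(\frac12+o(1))\sigma^n$ distinct Parikh sets. Three letters is the threshold, since almost no binary word is determined in this way. We also solve the extremal problem: for $\sigma\ge3$, the largest number of words of length $n$ with a common Parikh set is
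\[
\sigma^{\,n-\Theta(n^{\sigma/(\sigma+2)})}.
\]
\end{abstract}

\begin{keyword}
Parikh sets, jumbled pattern matching, prefix normal forms, string reconstruction, random walks, enumeration.
\end{keyword}

\end{frontmatter}

\section{Introduction}

The {\em Parikh vector} of a word counts the occurrences of each letter, and the {\em Parikh set} $\Pi(w)$ collects the Parikh vectors of all factors of $w$. A word and its reversal always have the same Parikh set, but there can be other coincidences. For example, $1010010$ and $0101001$ have the same Parikh set, and neither is the reversal of the other. We ask how much $\Pi(w)$ reveals about $w$.

\medskip

{\em Jumbled pattern matching} asks whether a given vector belongs to $\Pi(w)$, so the Parikh set is exactly what an index for this problem can report. Such indexes have been designed for binary words~\cite{CFL,CL,CDXZ} and for larger alphabets~\cite{KRR,CL}. What they determine has been studied mainly in the binary case. Fici and Lipt\'ak~\cite{FL} and Burcsi, Fici, Lipt\'ak, Ruskey and Sawada~\cite{BFLRS} showed that two binary words have the same Parikh set exactly when both of their prefix normal forms agree. They also raised the problems of counting the normal forms and the words that share one. Balister and Gerke~\cite{BG} proved that there are $2^{n-\Theta((\log n)^2)}$ normal forms of length $n$, one of which is shared by $2^{n-O(\sqrt{n\log n})}$ words.

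As observed in~\cite{BFLRS}, normal forms do not directly give an index over three or more letters. For these alphabets, structural properties of Parikh sets were studied in~\cite{BLS}. We know of no earlier result on the number of Parikh sets, or on the typical or largest number of words sharing one.

The closest work on reconstruction is by Acharya, Das, Milenkovic, Orlitsky and Pan~\cite{ADMOP}. Motivated by mass spectrometry, they assume that every Parikh vector is given together with its multiplicity. They characterize indistinguishable words by polynomial factorization, and they use transience of random walks to reconstruct random words over at least four letters in near-quadratic time. Both methods use the multiplicities. Without them, the vector of one factor can be hidden by an equal vector from elsewhere in the word.

\medskip

Our main result is that over three or more letters the multiplicities are almost never needed: a random word is determined, up to reversal, by its Parikh set alone (Theorem~\ref{thm:main}). We first find many vectors which can only come from a prefix or a suffix, and then use them to test each letter in turn. The critical case is that of three letters. There the Parikh vectors of a fixed length trace a planar walk, and recurrence allows a wrong letter to pass most tests. We show that, nevertheless, every wrong letter at every position fails some test. Some words are very far from being determined, and Theorem~\ref{thm:max} says how far.

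\medskip

Section~2 fixes notation and shows that reconstruction fails for binary words. Section~3 proves the reconstruction theorem. Section~4 counts the Parikh sets and finds the size of the largest class. Section~5 lists open problems.

\section{Basics}

We fix the alphabet $\Sigma=\{1,\dots,\sigma\}$ and put $d=\sigma-1$. Except in Section~\ref{sec:binary}, we assume $\sigma\ge3$. The reversal of $w=w_1\cdots w_n$ is $\tilde w$. Let $e_a$ be the unit vector of the letter $a$, and let $X_t=e_{w_1}+\dots+e_{w_t}$ be the {\em prefix vector} of length $t$. Then
\[
\Pi_k(w)=\{X_{t+k}-X_t \mid 0\le t\le n-k\},\qquad \Pi(w)=\bigcup_{k=0}^n\Pi_k(w).
\]
The {\em class} of $w$ consists of all words with Parikh set $\Pi(w)$.

Vectors are compared coordinatewise, and distances are measured in the maximum norm $|\cdot|$. If $q\in\Z^\sigma$ has coordinate sum $k$, we write $\bar q=q-\frac k\sigma(1,\dots,1)$. The projection onto the first two coordinates is $\pi$. Logarithms are natural unless a base is shown. Constants may depend on $\sigma$, and $n$ is always sufficiently large. A random word has independent uniform letters, and {\em w.h.p.}\ means with probability tending to $1$.

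\subsection{Probabilistic estimates}

Put $\mu=(1/\sigma,1/\sigma)$. Stirling's formula gives, for a random word and all $q$, $y$ and $u\ge1$,
\begin{equation}\label{eq:local}
\Pr(X_u=q)=O(u^{-d/2}),\qquad \Pr(\pi X_u=y)=O(u^{-1}).
\end{equation}
It also gives matching lower bounds, with constants depending on $B$, when $u$ is large in terms of $B$. These hold for integer vectors $q$ with sum $u$ and $|\bar q|\le B\sqrt u$, and for $y\in\Z^2$ with $|y-u\mu|\le B\sqrt u$.

We use the bounded differences inequality~\cite{McD}. If a function $f$ of independent variables changes by at most $c_i$ when the $i$th variable is changed, then
\begin{equation}\label{eq:mcd}
\Pr(|f-\E f|\ge\lambda)\le2\exp\Big(-2\lambda^2\Big/\sum_i c_i^2\Big).
\end{equation}

It is convenient to extend a random word by independent letters $w_t$ for all $t\in\Z$, keeping $X_0=0$ and $X_t-X_{t-1}=e_{w_t}$. The set $\Pi(w)$ always refers to $w_1\cdots w_n$.

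\begin{lemma}\label{lem:typical}
There is a constant $C_0$ such that the following hold w.h.p.
\begin{itemize}
\item[(T1)] For all $|t|\le2n$ and either choice of sign,
\[
|\bar X_{t\pm u}-\bar X_t|\le\sqrt u\log n\quad(1\le u\le n),\qquad
\sum_{u=1}^n\frac{|\bar X_{t\pm u}-\bar X_t|}{u^{3/2}}\le C_0\log n .
\]
\item[(T2)] For $1\le k\le n$, the map $i\mapsto\pi(X_{i+k}-X_i)$ takes no value more than $\log^3n$ times on any set of at most $k$ consecutive integers in $[-2n,2n]$.
\end{itemize}
\end{lemma}

\begin{proof}
The first part of (T1) follows from \eqref{eq:mcd} and a union bound. The sum in the second part has mean $O(\log n)$. Changing the $i$th letter on which it depends changes it by at most $\sum_{u\ge i}u^{-3/2}\le3/\sqrt i$. By \eqref{eq:mcd}, it exceeds $C_0\log n$ with probability at most $n^{-2}$ if $C_0$ is large.

On $k$ consecutive integers, the increments of the map in (T2) use distinct letters, so they are independent and identically distributed. By \eqref{eq:local}, the expected number of returns to the value at a given time is at most $C\log n$, for a constant $C$. By Markov's inequality and the strong Markov property, the probability of $s\lceil2C\log n\rceil$ returns is at most $2^{-s}$. Take $s$ of order $\log^2n$, and a union bound over $k$ and the starting time. \qed
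\end{proof}

\subsection{Binary words}\label{sec:binary}

Over $\{0,1\}$, the set $\Pi_k(w)$ is determined by the minimum and maximum number of $1$s in a factor of length $k$, since all values in between occur~\cite{CFL}. We call a factor {\em extremal} if it attains one of these two numbers.

\begin{proposition}\label{prop:binary}
W.h.p.\ the class of a random binary word has at least $n^{3/4}$ elements.
\end{proposition}

\begin{proof}
Let $L=\lfloor\frac1{10}\log_2n\rfloor$, and let $P(t)$ be the number of $1$s in $w_1\cdots w_t$. Call $i\in[n/3,2n/3]$ {\em marked} if $w_{i-L}\cdots w_{i+L}=1^L01^L$. By Chebyshev's inequality, the number of marked positions is w.h.p.\ asymptotic to its mean, which has order $n^{4/5}$. Also, w.h.p.\ every word of length $4L$ occurs in the first quarter of $w$.

Exchanging $w_i$ and $w_{i+1}$ at a marked position changes only $P(i)$, and changes it by one. So the exchange preserves $\Pi(w)$, unless the factor with endpoints $i$ and $j$ is extremal for some $j\in[0,n]$ with $k=|j-i|>4L$. By Markov's inequality, it suffices to show that, given that $i$ is marked, such a $j$ exists with probability $o(1)$.

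Fix $j$. Let $m=n-j$ if $j>i$, and $m=j$ otherwise. If the factor is extremal, then
\[
g(u)=\big(P(j+u)-P(j)\big)-\big(P(i+u)-P(i)\big)
\]
does not take both signs on the shifts $u$ that keep the factor inside $w$. These shifts reach $k/2$ in one direction and $\min(k/2,m)$ in the other. For $L+1<|u|<k/2$, the increments of $g$ are independent steps of a lazy simple random walk, independent of the letters used for smaller $|u|$. By the reflection principle, such a walk started within $L+1$ of zero avoids a given sign for $s$ steps with probability $O(L/\sqrt s)$.

The $2L$ values of $j$ with $m<L$ therefore contribute $O(L^2/\sqrt n)$. If $m\ge L$, then $g(L)<0<g(-L)$, unless one of the two blocks of $L$ letters adjacent to the endpoint $j$ has at most one $0$. That exception has probability $O(L2^{-L})$. Since $k+m$ is constant on each side of $i$, these $j$ contribute
\[
O(L^32^{-L})\sum_j\big(k\min(k,m)\big)^{-1/2}=O(L^32^{-L}\log n)=o(1),
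\]
as required. \qed
\end{proof}

\section{Reconstructing a word from its Parikh set}

We begin with three estimates for a planar walk which has to avoid moving points. We then use them to exclude wrong letters, and finally describe the algorithm.

\subsection{A planar walk among moving points}

In this subsection, {\em the walk} $Y$ has independent steps $\pi e_a$, with $a$ uniform in $\Sigma$, and an arbitrary starting point.

\begin{definition}[Regular tracks]
A {\em track} is a sequence $z_0,\dots,z_T$ in $\Z^2$, with $T\le n$, whose steps lie in $\{(0,0),(1,0),(0,1)\}$. Put $\Delta(t,u)=|z_{t+u}-z_t-u\mu|$. The track is {\em regular} if, for all $t$,
\[
\Delta(t,u)\le\sqrt u\log n\quad(1\le u\le T-t),\qquad\sum_{u=1}^{T-t}\Delta(t,u)\,u^{-3/2}\le C_0\log n .
\]
The walk {\em meets} the track at a time $t\le T$ if $|Y_t-z_t|\le2$.
\end{definition}

The tracks in the next three lemmas are deterministic.

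\begin{lemma}\label{lem:hit}
For $0<\delta<1$ there is a constant $C_\delta$ with the following property. If $s'\ge s\ge n^\delta$, then from any position at time $t$, the walk meets a given regular track during $[t+s,t+s']$ with probability at most
\[
C_\delta\,\frac{\log(4s'/s)}{\log n}.
\]
\end{lemma}

\begin{proof}
Extend the sequence by $z_{T+u}=z_T+\lfloor u\mu\rfloor$. The two regularity conditions together give $\sum_{u\ge1}\Delta(\tau,u)u^{-3/2}\le C\log n$ for every $\tau\le T$, with a constant $C$. Put $B=2C/\delta$. The sum of $1/u$ over those $u$ with $\Delta(\tau,u)>B\sqrt u$ is then at most $\frac\delta2\log n$. So the sum of $1/u$ over the other $u\le n^\delta$ is at least $\frac\delta2\log n$.

Let $V$ count the times $\tau\in[t+s,t+2s']$ with $Y_\tau=z_\tau$. By \eqref{eq:local}, $\E V=O(\log(4s'/s))$. Now stop the walk at its first meeting in $[t+s,t+s']$. By the previous paragraph and the lower bound in \eqref{eq:local}, the next $n^\delta$ steps contribute at least $c_\delta\log n$ to $V$ in conditional expectation, for some $c_\delta>0$. The probability of a meeting is thus at most $\E V/(c_\delta\log n)$. \qed
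\end{proof}

Lemma~\ref{lem:hit} says nothing about the first $n^\delta$ steps, where a regular track may move erratically. To get through them we give the walk a random drift.

\begin{lemma}\label{lem:avoid}
There is an integer $\rho\ge3$ such that the following holds for each fixed $\varepsilon>0$. If the walk starts at distance at least $\rho$ from the initial points of two regular tracks, then with probability at least $n^{-\varepsilon}$ it meets neither.
\end{lemma}

\begin{proof}
Put $b=10^5$ and $\rho=2b+3$. Let $\delta>0$ be small, and let $\gamma>0$ be small in terms of $\delta$. Let $K$ be least with $2^Kb\ge n^\delta$. Set $t_k=2^kb$ for $0\le k\le K+1$, and then $t_{k+1}=\lceil n^\gamma\rceil t_k$ until $n$ is passed. Call $(t_{k-1},t_k]$ block $k$. There are $K+O(1/\gamma)$ blocks.

We define a second law $Q$ for the walk. For each block $k\le K$, of length $\ell$ say, choose $(p_1,p_2)$ independently and uniformly in $[1/\sigma,\,1/\sigma+20/\sqrt\ell]^2$. In that block, the steps $(1,0)$, $(0,1)$, $(0,0)$ have probabilities $p_1$, $p_2$, $1-p_1-p_2$. All other steps are unchanged.

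We claim that for $k\ge1$, given the past up to time $t_{k-1}$, the $Q$-probability of a meeting in block $k+1$ is at most $1/4$. First let $k\le K$. A trinomial probability with $\ell$ trials has integral $1/((\ell+1)(\ell+2))$ over the simplex of all $(p_1,p_2)$, and our choice of $(p_1,p_2)$ has density $\ell/400$. So the displacement in block $k$ takes any given value with probability at most $1/(400\ell)$, and the same is true of every later position. Block $k+1$ has $2\ell$ times, with at most $50$ meeting sites at each, which gives the claim. For $k>K$, Lemma~\ref{lem:hit} bounds the probability by $2C_\delta\log(8\lceil n^\gamma\rceil)/\log n\le1/4$.

Let $q_k$ be the $Q$-probability of no meeting up to time $t_k$. The choice of $\rho$ gives $q_0=q_1=1$, and the claim gives $q_{k+1}\ge q_k-q_{k-1}/4$. As in the proof of the local lemma~\cite{EL}, induction yields $q_{k+1}\ge q_k/2$. So the event $A$ of no meeting has $Q(A)\ge2^{-K-O(1/\gamma)}$.

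For fixed $(p_1,p_2)$, the likelihood ratio of a modified block has second moment $(1+O(1/\ell))^\ell=O(1)$ under the original law. By convexity and independence, the likelihood ratio of $Q$ has second moment $e^{O(K)}$. The Cauchy--Schwarz inequality gives $\Pr(A)\ge Q(A)^2e^{-O(K)}\ge n^{-O(\delta)}$, where the last implied constant does not depend on $\delta$. Now take $\delta$ small enough. \qed
\end{proof}

The next lemma is what makes three letters sufficient. Its failure probability is small enough for a union bound over all positions of a word. The proof restarts a first moment bound, as in Khas'minskii's lemma~\cite{Kh}, but adapts the bound to the set of tracks not yet met.

\begin{lemma}\label{lem:many}
There are constants $C_1\ge3$ and $0<\theta_0\le1/(6C_1)$ such that the following holds for each fixed $0<\theta\le\theta_0$. Let $G$ be a set of at least $n^{1-\theta}$ indices, each with one or two regular tracks. Suppose that no site is occupied by more than $n^\theta$ tracks at the same time. Then, with probability at least $1-n^{-2}$, there are at least $n^{1-C_1\theta}$ indices none of whose tracks is met by the walk.
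\end{lemma}

\begin{proof}
Call an index {\em alive} until one of its tracks is met. At most $25n^\theta$ indices die at any one time. We may therefore keep exactly $\lfloor n^{1-2\theta}\rfloor$ indices which are alive after time $0$, and discard the others.

Suppose that at some time there are $H=n^{1-\varphi}$ living indices, with $2\theta\le\varphi\le1/6$. Put $R=n^{1/2-\varphi}$ and $s=\lceil n^{1-3\varphi}\rceil$. At most $9R^2n^\theta\le9n^{-\theta}H$ tracks are within distance $R$ of the walk. Consider any other track. During the next $s$ steps it deviates from linear motion by at most $\sqrt s\log n=o(R)$. By \eqref{eq:mcd}, it is met during these steps with probability $o(1)$. By Lemma~\ref{lem:hit} with $\delta=1/2$, it is met later with probability $O(\varphi)$. Hence the expected number of future deaths is at most $C\varphi H$, where $C\ge1$ does not depend on $\theta$.

Start a {\em round} at this time, and end it when at least $2C\varphi H$ more indices have died. The next round then starts, with the new values of $H$ and $\varphi$. Given the past, a round ends with probability at most $1/2$. At most $2C\varphi H+25n^\theta\le3C\varphi H$ indices die in it. If $\varphi\le1/(6C)$, then $1-3C\varphi\ge e^{-6C\varphi}$, so the round multiplies $\varphi$ by at most $1+6C/\log n$.

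Initially $2\theta\le\varphi\le3\theta$. Put $C_1=3e^{18C}$ and $\theta_0=1/(6CC_1)$. Throughout the first $\lceil2\log_2n\rceil\le3\log n$ rounds we then have $\varphi\le C_1\theta\le1/(6C)$, so the estimates above apply. The probability that all these rounds end is at most $n^{-2}$. \qed
\end{proof}

\subsection{Refuting wrong letters}

Fix $\eta=\theta_0/(3C_1)$, and put $n_i=\lfloor n^{1-i\eta}\rfloor$ for $i=1,2,3$. We use the two integer intervals
\[
J_1=\big(\lfloor 3n/4\rfloor,\ \lfloor3n/4\rfloor+n_1\big],\qquad J_2=(n-n_2,\ n].
\]
Let $L_1=\lceil\log\log n\rceil$ and $L_2=4\rho^2$. By the central limit theorem and the law of large numbers, the following also hold w.h.p.
\begin{itemize}
\item[(T3)] For $k=\lfloor n/2\rfloor$ and $k=\lfloor3n/4\rfloor$, the Parikh vectors of the prefix and the suffix of $w$ of length $k$ are at distance at least $\sqrt{n_1}\log^2n$.
\item[(T4)] Every letter occurs at least $L_2+\rho$ times in $w_1\cdots w_{L_1}$.
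\end{itemize}

\begin{definition}[Wrong guesses and exposed indices]
A {\em wrong guess at $r$} is a vector $x=X_{r-1}+e_a$ with $a\ne w_r$. An index $j>r$ {\em refutes} it if $X_j-x\notin\Pi(w)$. An index $j<n$ is {\em exposed} if $w_j\ne w_{j+1}$, and every occurrence in $w$ of a factor of length $j$ or $j+1$ with Parikh vector at least $X_{j-1}$ is a prefix.
\end{definition}

The correct vector $X_r$ passes all these tests, since $X_j-X_r\in\Pi(w)$. Exposed indices matter because their prefix vectors can be recognized in $\Pi(w)$ before any letter is known.

\begin{proposition}\label{prop:refute}
The following hold w.h.p.
\begin{itemize}
\item[(a)] Every wrong guess at a position $r\le n_2$ is refuted by an exposed index in $J_1$.
\item[(b)] Every wrong guess at a position $r\le\lceil n/2\rceil$ is refuted by an index in $J_2$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $(J,v)=(J_1,n_2)$ in case (a), and $(J,v)=(J_2,n_3)$ in case (b). In both cases $|J|/v\sim n^\eta$. By symmetry between the letters, it suffices in case (a) to consider words with $w_1=1$. Fix $r$ and $a$, and let $x=X_{r-1}+e_a$. We show that the probability that (T1)--(T4) hold, $a\neq w_r$, and no suitable index exists is $O(n^{-2})$. A union bound then finishes the proof.

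Say that $j\in J$ {\em survives at $t$} if
\begin{equation}\label{eq:test}
X_{t+j-r}-X_j\ne X_t-x,
\end{equation}
and, in case (a) with $t\ge1$, also
\begin{equation}\label{eq:exposed}
X_{t+j+1}-X_{j-1}\not\ge X_t .
\end{equation}
Put $t^*=r+n-\min J$. It suffices to find $j\in J$ with $w_j\ne w_{j+1}$ which survives at all $t\in[0,t^*]$. If \eqref{eq:exposed} fails, the difference of its two sides is a nonnegative vector with sum $2$. Therefore
\begin{equation}\label{eq:far}
|\pi(X_{j+t}-X_j)-\pi X_t|>2\quad\text{implies \eqref{eq:exposed}.}
\end{equation}

In Steps 1--3 we condition on letters which determine the tracks and are disjoint from those that drive the walk. The hypotheses we need concern only the conditioned letters, and follow from (T1)--(T4) and the success of the earlier steps. So we may assume them without affecting the law of the walk.

\medskip\noindent{\em Step 1: the times $r-v\le t\le r+v$.}
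Condition on the letters with indices in $(r-v,r+v]$. In case (a) these include $w_1,\dots,w_{r+v}$. Fix $j\in J$. Condition \eqref{eq:test} holds at $t=r$ because $x\ne X_r$. At the other times it reads
\[
X_{j+u}-X_j\ne X_{r+u}-x,\qquad X_j-X_{j-u}\ne x-X_{r-u}\qquad(1\le u\le v).
\]
So the letters read forwards and backwards from $j$ must each avoid one forbidden point per step. We prescribe the first few of them.

First choose $w_jw_{j+1}$ to be $23$ or $32$, so that both conditions hold for $u=1$. If both choices failed, then $x-X_{r-1}$ and $X_{r+1}-x$ would be the same unit vector. This would force $x=X_r$.

Next choose $w_{j+2},\dots,w_{j+L_1}$ from $\{2,3\}$, avoiding the forbidden point at each step. In case (a) this gives \eqref{eq:exposed} for $1\le t<L_1$, since the left side has first coordinate zero and $w_1=1$.

Then continue for $L_2$ steps with letters from $\{1,2,3\}$. At each step, $\pi$ is injective on the set of positions that can be reached without visiting a forbidden point. Adding $\{(0,0),(1,0),(0,1)\}$ to a finite nonempty subset of $\Z^2$ enlarges it by at least two points, and at most one point is forbidden. So the reachable set grows at every step. After $L_2=4\rho^2$ steps we can therefore end at a position whose projection is at distance at least $\rho$ from that of the forbidden point. In case (a), (T4) shows that the first coordinate of $X_t$ exceeds that of $X_{j+t}-X_j$ by at least $\rho$ for $L_1\le t\le L_1+L_2$. So \eqref{eq:far} applies at these times. In the same way, prescribe the $L_2$ letters before $w_j$ to reach projected distance at least $\rho$ from the backward forbidden point.

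All the prescribed letters occur with probability $n^{-o(1)}$. Beyond them, apply Lemma~\ref{lem:avoid} with $\varepsilon=\eta/5$ in each direction. The forward tracks are $\pi(X_{r+u}-x)$ for $u\le v$ and, in case (a), $\pi X_u$ for $u\le r+v$. The backward track is $\pi(x-X_{r-u})$ for $u\le v$. All are regular by (T1), and the two directions use disjoint letters. Hence, with probability at least $n^{-\eta/2}$, we have $w_j\ne w_{j+1}$ and $j$ survives on $[r-v,r+v]$.

Let $G$ be the set of $j\in J$ for which this happens. Under our conditioning, the event $j\in G$ depends only on letters in $(j-v,j+2v+1]$. These events are thus independent within each residue class modulo $4v$, and each class has $\Theta(n^\eta)$ members in $J$. Chernoff's bound, applied to each class, gives
\[
|G|\ge\tfrac12|J|\,n^{-\eta/2}\ge n^{1-3\eta}
\]
with probability $1-o(n^{-2})$.

\medskip\noindent{\em Step 2: the times $r+v\le t\le t^*$.}
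Condition on all letters outside $(r+v,t^*]$. Since $t^*<\min J-v$, this determines $G$. Take $\pi X_t$ as the walk. Give $j\in G$ the track $\pi(X_{t+j-r}-X_j+x)$ and, in case (a), also the track $\pi(X_{t+j}-X_j)$. These are determined by the conditioning, and are regular by (T1).

The lags $t-r$ and $t$ are at least $v$, and $J$ splits into at most $2n^\eta$ intervals of at most $v$ integers. By (T2), no site holds more than $4n^\eta\log^3n\le n^{3\eta}$ tracks at once. Apply Lemma~\ref{lem:many} with $\theta=3\eta$. With probability at least $1-n^{-2}$, a set $G'\subseteq G$ of at least $n^{1-3C_1\eta}$ indices survives on $[r-v,t^*]$. This finishes the proof when $r\le v$, and in particular in case (a).

\medskip\noindent{\em Step 3: the times $t_*\le t\le r-v$, in case (b).}
Here $t_*=0$ if $r\le n/2-n_2$, and $t_*=n_2$ otherwise. Condition on all letters outside $(t_*,r-v]$. This determines $G'$, because $X_t-x$ does not depend on the omitted letters when $t\ge r-v$.

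Let $t$ decrease from $r-v$ to $t_*$. Take $\pi(x-X_t)$ as the walk, and give $j\in G'$ the track $\pi(X_j-X_{t+j-r})$. Since $t_*+j-r\ge r$, these tracks are determined by the conditioning. As in Step~2, (T1) and (T2) give the hypotheses of Lemma~\ref{lem:many}, now with $\theta=3C_1\eta=\theta_0$. So with probability at least $1-n^{-2}$, some index survives on $[t_*,t^*]$.

\medskip\noindent{\em Step 4: the times $0\le t<n_2$, when $r>n/2-n_2$.}
The factor with Parikh vector $X_{t+j-r}-X_t$ has its endpoints within $O(n_2)$ of $0$ and $n/2$. The factor with Parikh vector $X_j-X_r$ has its endpoints within $O(n_2)$ of $n/2$ and $n$. By (T1) and (T3), the two vectors are at distance more than $1$. Since $|x-X_r|=1$, condition \eqref{eq:test} holds for every $j\in J_2$. \qed
\end{proof}

\subsection{The reconstruction algorithm}

\begin{definition}[Terminal vectors]
A vector $q\in\Pi(w)$ is {\em terminal} if exactly one letter $a$ satisfies $q+e_a\in\Pi(w)$, and for this letter $q+2e_a\notin\Pi(w)$. We then write $q^+=q+e_a$.
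\end{definition}

\begin{lemma}\label{lem:terminal}
If $q$ is terminal, then $q$ and $q^+$ are both prefix vectors of $w$, or both prefix vectors of $\tilde w$. If $j$ is exposed, then $X_{j-1}$ is terminal and $X_{j-1}^+=X_j$.
\end{lemma}

\begin{proof}
Every letter adjacent to an occurrence of $q$ must be $a$. There cannot be such a letter on both sides, since $q+2e_a\notin\Pi(w)$. This proves the first statement. If $j$ is exposed, the only vectors in $\Pi_j(w)\cup\Pi_{j+1}(w)$ above $X_{j-1}$ are $X_j$ and $X_{j+1}$. The second statement follows because $w_j\ne w_{j+1}$. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Let $\sigma\ge3$. For all but $o(\sigma^n)$ words $w\in\Sigma^n$, the class of $w$ is $\{w,\tilde w\}$, and this pair can be computed from $\Pi(w)$ in $O(n^2\log n)$ time.
\end{theorem}

\begin{proof}
Call $w\in\Sigma^n$ {\em good} if its factors satisfy the first inequality of (T1), it satisfies (T3), and both $w$ and $\tilde w$ satisfy (a) and (b) of Proposition~\ref{prop:refute}. All but $o(\sigma^n)$ words are good. Suppose we are given the Parikh set of a good word $w$. Its vector of largest sum gives $n$ and $X_n$. We proceed as follows.

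\begin{enumerate}
\item List the terminal vectors $q$ for which the sum of $q^+$ lies in $J_1$. There is at least one, by (a) and Lemma~\ref{lem:terminal}; choose one and call it $q_0$. Let $\mathcal A$ consist of the vectors $q^+$ for those listed $q$ with $|\bar q-\bar q_0|\le\sqrt{n_1}\log n$.

Exchanging the names of $w$ and $\tilde w$ if necessary, we may assume that $q_0$ is a prefix vector of $w$. By (T1), every listed prefix vector of $w$ is selected. By (T1) and (T3), no listed prefix vector of $\tilde w$ is selected. So $\mathcal A$ consists of vectors $X_j$ with $j\in J_1$, and includes all those with $j$ exposed.

\item For $r=1,\dots,n_2$, find the letter $a$ such that $y-X_{r-1}-e_a\in\Pi(w)$ for all $y\in\mathcal A$. The letter $w_r$ has this property, and by (a) no other letter does.

\item We now know the prefix vectors $X_n-X_{n-j}$ of $\tilde w$ for all $j\in J_2$. Use them in place of $\mathcal A$ to find the first $\lceil n/2\rceil$ letters of $\tilde w$, which is possible by (b).

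\item These letters give $X_j$ for all $j\in J_2$. Use (b) once more to find the first $\lceil n/2\rceil$ letters of $w$.
\end{enumerate}

The input has $O(n^2)$ vectors, and we make $O(n^2)$ membership tests. Sorting and binary search give the time bound.

The algorithm sees only the Parikh set, so the good words in any class form at most one pair $\{w,\tilde w\}$. Each word that is not good therefore shares its class with at most two good words. Hence only $o(\sigma^n)$ good words have a class containing any other word. \qed
\end{proof}

\section{Enumeration results about Parikh sets}

\subsection{The number of Parikh sets}

\begin{corollary}
The number of distinct Parikh sets of words of length $n$ is $(\frac12+o(1))\sigma^n$ if $\sigma\ge3$, and $o(2^n)$ if $\sigma=2$.
\end{corollary}

\begin{proof}
Only $\sigma^{\lceil n/2\rceil}$ words are palindromes. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:binary}. \qed
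\end{proof}

We turn to the largest class. For the rest of this section $\sigma\ge3$, and
\[
h=2\lceil n^{1/(\sigma+2)}\rceil,\qquad N=h^{d+1}.
\]
Thus $N=\Theta(n^{\sigma/(\sigma+2)})$, $n/h^2=\Theta(N)$ and $nh^{d-1}=\Theta(N^2)$.

\subsection{An upper bound on the size of a class}

A small Parikh set confines a word. A large one has a large boundary, which forbids many letters.

\begin{proposition}\label{prop:upper}
Every class has at most $\sigma^ne^{-\Omega(N)}$ elements.
\end{proposition}

\begin{proof}
Fix the Parikh set $\Pi$ of a word of length $n$. We bound the probability that a random word has this Parikh set.

Suppose first that $|\Pi_k|\le h^d$ for some $k\in[n/4,n/2]$. Condition on the first $k$ letters. For each $i\le k$, the vector $X_{k+i}$ must then lie in the known set $X_i+\Pi_k$. Let $s=Ch^2$ with $C$ a large integer. By \eqref{eq:local}, at each of the times $i=s,2s,\dots$ this happens with conditional probability at most $1/2$. The probability is thus at most $2^{-\lfloor k/s\rfloor}=e^{-\Omega(N)}$.

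Now suppose that $|\Pi_k|>h^d$ for all these $k$. Call $q\in\Pi_k$, with $k<n$, {\em blocked} if $q+e_a\notin\Pi$ for some $a$. Let $B_k$ count the blocked vectors in $\Pi_k$, and let $B=\sum_kB_k$. Deleting the last coordinate identifies $\Pi_k$ with a subset of $\Z^d$. The Loomis--Whitney inequality~\cite{LW} says that the product of the sizes of its $d$ projections along the axes is at least $|\Pi_k|^{d-1}$. So for some $i\le d$, at least $|\Pi_k|^{1-1/d}$ lines in direction $i$ meet it. It follows that $(\Pi_k+e_\sigma)\cup(\Pi_k+e_i)$ has at least $|\Pi_k|+|\Pi_k|^{1-1/d}$ elements. At most $2B_k$ of them lie outside $\Pi_{k+1}$, so
\[
2B_k\ge|\Pi_k|-|\Pi_{k+1}|+|\Pi_k|^{1-1/d}.
\]
Summing over $k$ and using $|\Pi_0|=|\Pi_n|=1$, we get $B=\Omega(nh^{d-1})=\Omega(N^2)$.

In a word of the class, the occurrences of blocked vectors have at least $\sqrt B$ distinct right endpoints, or at least $\sqrt B$ distinct left endpoints. Reveal a random word from left to right. Whenever a factor with a blocked vector has just ended, some value of the next letter is forbidden. So the first alternative has probability at most $(1-1/\sigma)^{\sqrt B-1}=e^{-\Omega(N)}$. The second is symmetric. \qed
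\end{proof}

\subsection{Construction of a large class}

We now view a word as a walk in $\Z^d$. A letter $i\le d$ adds the $i$th unit vector, and the letter $\sigma$ adds $(-1,\dots,-1)$. The Parikh vector of a factor is determined by its length $k$ and its displacement $y$. These are always {\em compatible}, meaning that the coordinate sum of $y$ is congruent to $k$ modulo $\sigma$.

In a lattice cube of side $s\ge1$, any point can be joined to any other by a walk of length at most $(2d+1)s$ inside the cube: go up to the top corner, down the diagonal, and up again. Also, every point lies on a closed walk of length $\sigma$ inside the cube, using each letter once. We call a repetition of this closed walk a {\em rest} at the point.

The {\em cost} of a nonempty family $\mathcal F$ of words of a common length $t$ is $\log(\sigma^t/|\mathcal F|)$. Costs add under concatenation, and a single word costs $O(t)$.

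Our layout extends the binary construction of Balister and Gerke~\cite{BG}, in which a long rest is followed by blocks confined to a strip. In higher dimension we need blocks that visit every point of a cube, at a cost proportional only to its surface.

\begin{lemma}\label{lem:cell}
Let $a$ be a sufficiently large integer, and let $y\in\Z^d$ with $|y|\le a$. There is a family of walks from $0$ to $y$, of common length $O(a^d\log^2a)$ and cost $O(a^{d-2}\log^3a)$, each of which visits every lattice point of $[-a,a]^d$ and stays within distance $a^{3/2}$ of $0$.
\end{lemma}

\begin{proof}
Let $T=3\sigma a^2$. By \eqref{eq:local} and its lower bound, the closed walks of length $T$ form a proportion $\Theta(a^{-d})$ of all words of that length. Choose one uniformly, and let $V$ count its visits to a given $x\in[-a,a]^d$ during $[T/3,2T/3]$. A visit at a given compatible time has probability $\Theta(a^{-d})$. Since $d\ge2$, visits at two given times $u$ apart have probability $O(a^{-d}/u)$. Hence
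\[
\Pr(V>0)\ge(\E V)^2/\E V^2=\Omega(a^{2-d}/\log a).
\]
By \eqref{eq:mcd}, the walk goes beyond distance $a^{3/2}$ with probability $e^{-\Omega(a)}$.

Concatenate $\lceil Ca^{d-2}\log^2a\rceil$ independent walks of this kind. Follow them by a uniform walk from $0$ to $y$ of compatible length in $[T,T+\sigma)$. If $C$ is large, the result has the required properties with probability at least $1/2$. Each piece costs $O(\log a)$. \qed
\end{proof}

\begin{lemma}\label{lem:tour}
Let $K=\{0,\dots,h\}^d$. There is a family of closed walks from $0$ in $K$, of common length $\ell=\Theta(N)$ and cost $O(h^{d-1})$, each of which visits all of $K$.
\end{lemma}

\begin{proof}
The {\em depth} of a point of $K$ is its distance from the boundary. Let $j_0$ be a large constant. Since $d\ge2$, the $O(h^{d-1})$ points of depth less than $8^{j_0}$ form a connected set. We visit them by one fixed closed walk of length $O(h^{d-1})$.

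For each $j\ge j_0$ with $8^j\le h/2$, put $a=4^j$ and $b=8^j=a^{3/2}$. Let $\Gamma_j$ consist of the points of $(a\Z)^d\cap K$ with depth in $[b,9b]$. Every point with depth in $[b,8b)$ is within distance $a$ of $\Gamma_j$. The set $\Gamma_j$ has $O(h^{d-1}b/a^d)$ points. It is a union of $2d$ boxes of the grid, one along each facet, and boxes along adjacent facets intersect. So it is connected in the grid.

Traverse a spanning tree of $\Gamma_j$, starting and ending at $(b,\dots,b)$, and make each move with the family of Lemma~\ref{lem:cell}. If $\Gamma_j$ is a single point, make one move with $y=0$. The resulting walks stay in $K$ and visit every point with depth in $[b,8b)$. Their cost is
\[
O(h^{d-1}b\,a^{-2}\log^3a)=O(h^{d-1}2^{-j}j^3).
\]
Join successive layers by fixed walks of length $O(b)$, and then go to the center of $K$. So far the cost is $O(h^{d-1})$ and the length is $O(h^d\log^2h)$.

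Next append any $N$ steps that stay in $K$. We claim that this costs $O(N/h^2)=O(h^{d-1})$. Let $c>0$ be small. By the central limit theorem and Kolmogorov's inequality, $\lceil ch^2\rceil$ random steps have probability bounded away from zero of staying within $h/4$ of their start and having their displacement in a prescribed closed orthant. Always prescribe an orthant pointing towards the center. Then each group of steps starts within $h/4$ of the center and stays in $K$, which proves the claim.

Finally return to $0$ in $O(h)$ steps, adding a rest to make all lengths equal. \qed
\end{proof}

\begin{theorem}\label{thm:max}
For every fixed $\sigma\ge3$, the largest class of words of length $n$ has $\sigma^{\,n-\Theta(n^{\sigma/(\sigma+2)})}$ elements.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, consider the words
\[
U_1U_2\,T_1T_2\cdots T_m\,U_3
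\]
of length $n$, where the $T_i$ range over the family of Lemma~\ref{lem:tour}. The words $U_1$ and $U_2$ are fixed closed walks in $K$ of length $O(N)$, described below. The word $U_3$ is a fixed walk in $K$ of length less than $\ell$. Since $m=O(h^2)$, this family has cost $O(N)$. It suffices to show that its words have only $e^{O(N)}$ different Parikh sets.

Every factor has its displacement in $[-h,h]^d$. Put $\kappa_0=(2d+1)h$ and $\lambda=|U_1U_2|+\ell=O(N)$. We arrange that, for $2\kappa_0\le k\le n-\lambda$, every compatible $y\in[-h,h]^d$ is the displacement of a factor of length $k$. Write $y=x-c$, with $x\in K$ and $c$ a corner of $K$. It is enough to find a time $t$ at which the walk is at $x$, with $t-k$ inside a rest at $c$. Compatibility then forces the position at time $t-k$ to be exactly $c$.

Let $U_2$ contain a rest of length $2\ell$ at each corner. If $|U_2|\le k\le n-\lambda$, then the time interval of such a rest, shifted by $k$, lies within $T_1\cdots T_m$. It therefore contains a whole block $T_i$, which visits $x$.

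For smaller $k$, fix a walk of length $O(h^d)$ in $K$ that visits all of $K$. For each $\kappa=2^i\kappa_0\le|U_2|$, cut it into $O(1+h^d/\kappa)$ pieces of length at most $\kappa$. For every piece and every corner $c$, let $U_1$ contain a rest at $c$ of length $4\sigma\kappa$, then at most $\kappa$ steps to the start of the piece, and then the piece. Now $x$ is visited at most $2\kappa$ steps after the end of such a rest, which handles $2\kappa\le k\le4\kappa$. Including connecting walks, $|U_1|=O(h^d\log h+|U_2|)=O(N)$.

So $\Pi_k$ is the same for all our words when $2\kappa_0\le k\le n-\lambda$. The sets $\Pi_k$ with $k<2\kappa_0$ can be chosen in at most $2^{O(h^{d+1})}=2^{O(N)}$ ways. The sets with $k>n-\lambda$ are determined by the first and last $\lambda$ letters, since all our words have the same Parikh vector. They can thus be chosen in at most $\sigma^{2\lambda}=e^{O(N)}$ ways. \qed
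\end{proof}

\section{Conclusion and open problems}

Over three or more letters, a jumbled index typically loses nothing but the direction in which the word is read. Over two letters it almost always loses more. For every alphabet of size at least three, we also found the asymptotic number of Parikh sets and the order of the correction term in the exponent of the largest class.

Several questions remain. Our proof does not give a sharp rate for the proportion of words which are not determined up to reversal, and it does not characterize these words. It would also be interesting to know whether the constant implicit in Theorem~\ref{thm:max} converges, and which region should then replace the cube.

The algorithm reads the Parikh set as a list. How few membership queries suffice to reconstruct a random word, and is the answer different for three letters than for four?

Finally, our results concern the information in an index. They do not improve the worst-case time for computing prefix normal forms or for testing prefix normality, which were also asked about in~\cite{BFLRS}. For both problems the best exponent known to us is $3/2$~\cite{CDXZ}.

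\end{document}
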